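\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Dcal{{\mathcal D}}
\def\Ecal{{\mathcal E}}
\def\Hcal{{\mathcal H}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Tcal{{\mathcal T}}
\def\Xcal{{\mathcal X}}
\def\Ycal{{\mathcal Y}}
\def\Ybar{{\overline{\mathcal Y}}}
\def\PGL{\mathrm{PGL}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Res{\mathrm{Res}}
\def\Hom{\mathrm{Hom}^N_d}
\def\ord{\mathrm{ord}}
\def\eps{\varepsilon}
\def\mbar{\overline{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[The dynamical Shafarevich problem]{The dynamical Shafarevich problem in dimension at least two}
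\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq 2$ and let $d$ be sufficiently large. We prove that the space of degree $d$ morphisms $\PP^N\rightarrow\PP^N$, normalized to have resultant one and taken up to pre-composition and post-composition, is of log general type. This gives a Szpiro inequality for very general morphisms over function fields. Over number fields it shows, under the Lang--Vojta conjecture, that morphisms with good reduction outside a finite set of places are never Zariski dense in moduli.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of its places containing the Archimedean ones. By the theorems of Shafarevich and Faltings \cite{Fa}, only finitely many abelian varieties over $K$ of a given dimension have good reduction outside $S$. The same statement fails for morphisms $\phi:\PP^N\rightarrow\PP^N$ of degree $d\geq 2$, as monic polynomials show.

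The dynamical Shafarevich theorems in the literature recover finiteness by asking for more than good reduction. Szpiro--Tucker \cite{ST} and Petsche \cite{Pe} impose conditions on the critical points. Silverman \cite{Si} on $\PP^1$, and Juul--Krieger--Looper--Mavraki \cite{JKLM} on $\PP^N$, add a level structure. Stout \cite{St} keeps the ordinary notion of good reduction and proves finiteness among the twists of one morphism, that is, over a single point of the moduli space $\Mcal^N_d=\Hom/\PGL_{N+1}$. What remains is to understand which points of $\Mcal^N_d$ occur. Petsche and Stout \cite{PS} asked, for $N=1$, whether these points are Zariski dense, and showed that they are when $d=2$. Silverman \cite{Si} and Doyle--Silverman \cite{DS} call the largest dimension of their closure, as $K$ and $S$ vary, the \emph{Shafarevich dimension}.

In the present paper we show that there is a geometric obstruction to density as soon as $N\geq2$. Good reduction survives pre-composition and post-composition by integral automorphisms, so the obstruction must be sought on the two-sided quotient. Let
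\[
\Xcal=\{F=(F_0,\ldots,F_N)\mid \Res(F)=1\},\qquad
\Ycal=\Xcal/\!/(\SL_{N+1}\times\SL_{N+1}),
\]
where the $F_i$ are forms of degree $d$ in $N+1$ variables. The affine variety $\Ycal$ is a finite cover of $\Hom/\!/(\PGL_{N+1}\times\PGL_{N+1})$. Choose a smooth projective variety $\Ybar$ and a normal crossings divisor $D$ such that $\Ybar\setminus D$ is a resolution of $\Ycal$. We say that $\Ycal$ is of \emph{log general type} if $K_{\Ybar}+D$ is big.

Our main result is the following.

\begin{thm}\label{MainThm}
For every $N\geq 2$ there is an integer $d_0(N)$ such that $\Ycal$ is of log general type for all $d\geq d_0(N)$.
\end{thm}

Over function fields this bounds the height of a morphism by its number of bad places. For a morphism $\phi$ with lift $F$, let $h(\phi)$ be the height of the affine point with coordinates $I(F)^{(N+1)d^N}/\Res(F)^{\deg I}$, where $I$ runs through fixed homogeneous generators of the ring of $\SL_{N+1}\times\SL_{N+1}$-invariants.

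\begin{cor}\label{FunctionField}
Let $N\geq2$ and $d\geq d_0(N)$. There are a constant $C(N,d)$ and a countable union $Z$ of proper closed subsets of $\Hom(\CC)$ with the following property. Let $B$ be a smooth projective complex curve of genus $g$, and let $\phi$ be a morphism of degree $d$ over $\CC(B)$ with good reduction outside a finite set $S\subset B$. If some good fiber of $\phi$ lies outside $Z$, then
\[
h(\phi)\leq C(N,d)\max(0,\,2g-2+|S|).
\]
\end{cor}

The Lang--Vojta conjecture \cite{Vo} asserts that $S$-integral points on a variety of log general type are never Zariski dense. Proofs of the Bombieri--Lang and Vojta conjectures have recently been announced (see the introduction of \cite{GHX}). We do not rely on these announcements, and keep the conjecture as a hypothesis.

\begin{cor}\label{NumberField}
Let $N\geq2$ and $d\geq d_0(N)$, and assume the Lang--Vojta conjecture for $\Ycal$. For every $K$ and $S$, the morphisms of degree $d$ over $K$ with good reduction outside $S$ lie in a proper closed subset of $\Hom$ which is stable under $\PGL_{N+1}\times\PGL_{N+1}$. In particular, the Shafarevich dimension is less than $\dim\Mcal^N_d$.
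\end{cor}

Some lower bound on $d$ is necessary (Remark \ref{Conics}). Our proof does not give an explicit $d_0(N)$.

The theorem is suggested by a degree count. On the Grassmannian of $(N+1)$-dimensional spaces of forms, the resultant has degree $d^N$ and the anticanonical class has degree $\binom{N+d}{N}$, which is eventually smaller when $N\geq 2$. However, the singularities of the resultant use up almost all of this excess. For instance, when $N=2$ the nets with a common factor of degree $d-1$ form a locus of codimension $(d-1)(d+5)$, along which the resultant has multiplicity $(d-1)(2d+1)$. The ratio of these numbers exceeds $\binom{d+2}{2}/d^2$ by only $O(1/d)$.

The proof estimates the pole of a natural volume form on $\Ycal$ along an arbitrary boundary divisor. We separate the logarithmic vector fields into those which move the hypersurface $F_N=0$ and those which fix it. Section \ref{HypSection} compares the first kind with the adjoint forms of the hypersurface. Its main ingredient is the stability of $\PP^N$, in the form of a theorem of Darvas--Rubinstein \cite{DR}. Section \ref{ResSection} compares the second kind with the same adjoint forms by means of the Grothendieck residue. When the two estimates are added, the adjoint forms cancel and a small deficit remains. In Section \ref{MainSection} we turn the deficit into a gain by shifting degrees between the factors of the residue.

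\section{Preliminaries}\label{Preliminaries}

Throughout, $N\geq2$ and $n=N+1$. Let $V_e$ be the space of forms of degree $e$ in $X_0,\ldots,X_N$, and put
\[
m_e=\dim V_e,\qquad \mbar_e=m_e-m_{e-1},\qquad M=m_d,\qquad q=d^N,
\]
with $m_e=0$ for $e<0$. The letter $C$ denotes positive constants depending only on $N$. We work over $\CC$ except in Corollary \ref{NumberField}.

\subsection{Review of the two-sided quotient.}
The resultant is irreducible, has degree $q$ in each $F_i$, and satisfies
\begin{equation}\label{ResRule}
\Res(A\circ F\circ B)=(\det A)^q(\det B)^{dq}\Res(F)
\end{equation}
for $A,B\in\GL_n$. Put $H=\SL_n\times\SL_n$. An \emph{invariant} will mean a homogeneous $H$-invariant polynomial on $V_d^n$, possibly divided by a power of $\Res$. Each invariant restricts to a regular function on $\Ycal$.

Suppose $d>2n^2$. If a nonzero element of the Lie algebra of $H$ kills $F\in\Xcal$, then some combination of the $F_i$, which can be chosen to depend only on that element, is an eigenvector of a non-scalar linear vector field. The eigenspaces of such a field have codimension at least $d$ in $V_d$, as one sees on the forms in two suitable variables. So by a dimension count a general $F$ has finite stabilizer. Its orbit is then closed by Popov's criterion \cite{Po}.

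Write $dF$ for the standard volume form on $V_d^n$. Contracting the volume form $dF/d\Res$ of $\Xcal$ with a basis of the Lie algebra of $H$ gives a regular form on $\Xcal$. It descends to a nonzero rational form $\omega$ of top degree on $\Ycal$.

\subsection{Review of divisorial valuations.}
Let $\LL$ be the function field of a smooth variety and let $v$ be a positive rational multiple of the order along a prime divisor. Choose local coordinates $y_1,y_2,\ldots$ at a general point of the divisor $y_1=0$. For a form of top degree put
\[
v\bigl(f\,y_1^{-1}dy_1\wedge dy_2\wedge\cdots\bigr)=v(f).
\]
This number is unchanged in finite extensions. Extend $v$ to an algebraic closure $\KK$ of $\LL$, with valuation ring $\Ocal$. The module $\Dcal$ of \emph{logarithmic derivations} of $\KK$ is the $\Ocal$-span of $y_1\partial/\partial y_1,\partial/\partial y_2,\ldots$. Its elements satisfy $v(\partial f)\geq v(f)$. Derivations act on polynomials through their coefficients, and $v$ of a polynomial, or of a tuple, is the least valuation of a coefficient.

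\begin{lem}\label{Model}
Let $E$ be a prime divisor on $\Ybar$. There are $(\LL,v)$ as above and $F\in V_d^n(\LL)$ with the following properties, where $\rho=v(\Res(F))/q$.
\begin{enumerate}[(a)]
\item The coefficients of $F$ form a transcendence basis of $\LL$.
\item We have $v(F)=0$, and $v(I(F))=0$ for some non-constant polynomial invariant $I$.
\item The group $\GL_n(\CC)$ acts on $(\LL,v)$, transforming $F$ by post-composition.
\item We have $\ord_E(\omega)+1=v(dF)-M\rho$, and every invariant satisfies $\ord_E(I)=v(I(F))-\rho\deg(I)/n$.
\end{enumerate}
The valuation $\varpi$ of a uniformizer of $\LL$ can be made arbitrarily small without changing $\rho$. If $E\not\subset D$, then $\ord_E(\omega)\geq0$.
\end{lem}

\begin{proof}
Lift the generic point of $\Ycal$ to $F^0\in\Xcal(\LL_0)$, with $\LL_0$ finite over $\CC(\Ycal)$, and extend $\ord_E$ to $v$ on $\LL_0$. By semistable reduction \cite[Lemma 5.3]{Mu}, after enlarging $\LL_0$ there are $\lambda\in\LL_0^\times$ and $g\in H(\LL_0)$ such that $F^1=\lambda gF^0$ satisfies (b). Adjoining roots of a uniformizer makes $\varpi$ small.

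Let $G=\GL_n\times\SL_n$, the first factor acting by post-composition. Put $\LL=\LL_0(G)$, extend $v$ by taking the product of the divisor with $G$, and let $F=\gamma F^1$ for the generic point $\gamma$ of $G$. Then (a), (b) and (c) hold. By (\ref{ResRule}), the form $dF/\Res^{M/q}$ is $G$-invariant. So it equals a constant times $d\gamma\wedge\omega$, where $d\gamma$ is the bi-invariant volume form of $G$. This proves the first part of (d), and the second follows from homogeneity.

If $E\not\subset D$, then all invariants of $F^0$ are integral and $\Res(F^0)=1$, so $v(\lambda)=0$. Thus $gF^0$ is an integral point of $\Xcal$, and $\omega$ becomes regular over $\LL_0$. Hence $\ord_E(\omega)+1>0$.
\end{proof}

From now on we fix such data and put $P=F_N$. By (a) the hypersurface $P=0$ is smooth. By (b) we have $\rho\geq0$, the reductions of the $F_i$ are linearly independent, and
\begin{equation}\label{Semistable}
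v(F\circ g)\leq 0\qquad\text{for all }g\in\SL_n(\KK).
\end{equation}
\emph{No constant below, and no lower bound imposed on $d$, depends on $E$ or $\varpi$.}

\subsection{Review of lattices.}
Forms now have coefficients in $\KK$. Write $V_e^\circ$ for the forms over $\Ocal$, and $t^\tau$ for the fractional ideal $\{v\geq\tau\}$. A \emph{lattice} in a $\KK$-space with a given basis is a bounded $\Ocal$-submodule $L$ which spans the space. Put
\[
\ell(L)=\inf\{v(\det(G_1,G_2,\ldots))\mid G_i\in L\},\qquad c(L)=\ell(L)/\mathrm{rank}(L).
\]
In $V_e$ we use the monomial basis. By Cramer's rule, for each $\zeta>0$ there is a free lattice $L'$ with $L'\subset L\subset t^{-\zeta}L'$. It follows that $\ell$ is additive in exact sequences and changes sign under duality.

\begin{lem}\label{Product}
For lattices $L\subset V_e$ and $L'\subset V_{e'}$ we have $c(LL')\leq c(L)+c(L')$.
\end{lem}

\begin{proof}
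Fix a monomial order. Let $g_L(\alpha)$ be the infimum of the valuations of the leading coefficients of the elements of $L$ with leading monomial $X^\alpha$. Then $c(L)$ is the average of $g_L$, and $g_{LL'}(\alpha+\alpha')\leq g_L(\alpha)+g_{L'}(\alpha')$. Make $e+e'$ draws from a P\'olya urn which starts with one ball of each of $n$ colors. Let $\alpha$ and $\alpha'$ count the colors in the first $e$ and the last $e'$ draws. Each of $\alpha$, $\alpha'$ and $\alpha+\alpha'$ is uniformly distributed, so the lemma follows by taking expectations.
\end{proof}

\begin{dfn}
A \emph{disc} is a tuple $x\in\KK[z_0,\ldots,z_N]^n$ with nonzero Jacobian determinant. It is \emph{primitive} if $v(x)=0$. We write $A(x)$ for the valuation of the Jacobian determinant. For a form $G$ and a module of forms $L$, put $v_x(G)=v(G\circ x)$ and $v_x(L)=\inf_{G\in L}v_x(G)$. The identity disc is denoted by $o$.
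\end{dfn}

A \emph{weight} is a real function $\psi$ on primitive discs which is bounded above. It defines lattices
\[
L_e(\psi)=\{G\in V_e\mid v_x(G)\geq\psi(x)\text{ for all primitive }x\}.
\]

\begin{lem}\label{Weights}
\begin{enumerate}[(a)]
\item The number $\ell(L_e(\psi))$ is a convex function of $\psi$.
\item Suppose $\psi(o)=0$, and put $\Delta_e=c(L_{e-1}(\psi))-c(L_e(\psi))$. Then $0\leq\Delta_e\leq Nc(L_e(\psi))/e$, and both $\ell(L_e(\psi))$ and $em_e\Delta_e$ are non-decreasing in $e$.
\item Let $\psi\geq\psi'$, and let $w(x)=v_x(W)$ for a free lattice $W\subset V_r$. Then
\[
\ell(L_{e-r}(\psi-w))-\ell(L_{e-r}(\psi'-w))\leq\ell(L_e(\psi))-\ell(L_e(\psi')).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By duality, $\ell(L_e(\psi))$ is the supremum of $\sum\psi(x_i)-v(\det(\lambda_i))$ over $m_e$-tuples of pairs $(x_i,\lambda_i)$, where the functional $\lambda_i$ sends $G$ to one of the coefficients of $G\circ x_i$. This proves (a). It also reduces (b) and (c) to the case in which only finitely many discs, including $o$, are used.

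In that case a general $G\in W$ has $v_x(G)=w(x)$ on all the discs. Multiplication by $G$ identifies $L_{e-r}(\psi-w)$ with $L_e(\psi)\cap GV_{e-r}$, and likewise for $\psi'$. This gives (c).

Now take $W=V_1^\circ$, and let $p_e\geq0$ be the value of $c$ on the restriction of $L_e=L_e(\psi)$ to a general hyperplane. Then $\ell(L_e)-\ell(L_{e-1})=\mbar_ep_e$, and $p_{e+1}\leq p_e$ by Lemma \ref{Product} in $N$ variables. So $\ell(L_e)-m_ep_e$ is non-negative and non-decreasing. Since $\Delta_e=N(c(L_e)-p_e)/e$, this proves (b).
\end{proof}

We now introduce the lattices to be studied. By Lemma \ref{Model}(a), the map $\partial\mapsto\partial F$ identifies $\Dcal$ with a free lattice in $(V_d^\circ)^n$, and $\ell(\Dcal)=v(dF)$. Its graded pieces are
\[
\Tcal_i=\{\partial F_i\mid\partial\in\Dcal,\ \partial F_{i+1}=\cdots=\partial F_N=0\}\subset V_d^\circ.
\]
Therefore
\begin{equation}\label{Order}
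\ord_E(\omega)+1=\sum_{i=0}^N\ell(\Tcal_i)-M\rho.
\end{equation}
Put $\chi(x)=v_x(P)-A(x)$. On primitive discs the chain rule gives $\chi(x)\leq v_x(\nabla P)$, which is bounded because $P=0$ is smooth. So $\chi$ is a weight, and $\chi(o)=0$. We define the lattice of \emph{adjoint forms} $\Hcal$ and a number $\sigma$ by
\[
\Hcal=L_{d-n}(\chi)\subset V_{d-n}^\circ,\qquad \sigma=c(\Tcal_N)-c(\Hcal)+2\varpi.
\]
By homogeneity, $v_x(\Hcal)\geq\chi(x)$ for all discs, primitive or not.

\section{A result on hypersurfaces}\label{HypSection}

It is classical that equisingular deformations satisfy the adjoint conditions (see \cite{DH}). In our notation this says $\Tcal_N\subset L_d(\chi)$. We need a sharper statement, because $\Hcal$ lives in degree $d-n$ rather than $d$.

\begin{prop}\label{Hypersurface}
For each small $\eps>0$ there are infinitely many $j$ such that the following hold when $d$ is large in terms of $N$, $\eps$ and $j$.
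\begin{enumerate}[(a)]
\item We have $\sigma\geq0$, and there is a lattice $\Hcal_1\subset V_{d-n-1}$ with $V_1^\circ\Hcal_1\subset\Hcal$ and $c(\Hcal_1)\leq c(\Hcal)+C\sigma$.
\item There are lattices $U_j\subset V_j^\circ$ and $\Hcal_j\subset V_{d-n-j}$ with $U_j\Hcal_j\subset\Hcal$,
\[
c(U_j)\leq Cj\sigma,\qquad c(U_j)+c(\Hcal_j)\leq c(\Hcal)+C\eps j\sigma.
\]
\end{enumerate}
\end{prop}

We first approximate $F$ by forms of bounded degree, using multiplier ideals in the manner of Demailly, Ein and Lazarsfeld.

\begin{lem}\label{Approx}
There is $\eta\in(0,1)$, depending only on $N$, with the following property. For $1\leq k<d$ there is a free lattice $U\subset V_k^\circ$ such that, with
\[
u(x)=v_x(U)/k,\qquad J=\lim_{m\to\infty}c(U^m)/(mk),
\]
the following hold for all primitive discs $x$.
\begin{enumerate}[(a)]
\item $d\cdot u(x)\leq v_x(P)$ and $A(x)\geq\frac kdv_x(P)-ku(x)-\varpi$.
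\item $t^TV_k^\circ\subset U$ for some rational $T=O_{N,k}(J)$, and $c(U^m)=mkJ+O_{N,k}(J)$.
\item $A(x)\geq nu(x)-(n-\eta)J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Work on $\PP^N$ over the valuation ring of $\LL$; see \cite[Chapter 9]{La} for the facts used here. Let $\mathfrak a$ be the ideal sheaf generated by the $F_i$, and let $\mathfrak j$ be the multiplier ideal of $\mathfrak a^{k/d}$. Nadel vanishing gives $H^i(\mathfrak j(e))=0$ for $i>0$ and $e\geq k-N$. So $\mathfrak j(k)$ is globally generated, and we let $U$ be the $\Ocal$-span of its sections. Subadditivity gives $\mathfrak a^k\subset\mathfrak j^d$. Hence
\begin{equation}\label{Below}
d\cdot u(x)\leq v_x(F)\leq v_x(P)
\end{equation}
for primitive discs, and then for all discs by homogeneity.

Since $k/d<1$, the ideal $\mathfrak j$ is also the multiplier ideal of $k/d$ times the divisor of a general complex combination of the $F_i$. By Lemma \ref{Model}(c) we may take this combination to be $P$. For a primitive disc, $v_x$ is a divisorial valuation over the punctured affine cone, with log discrepancy $A(x)+\varpi$. The second inequality in (a) is now the definition of a multiplier ideal.

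(b) If $u=0$ on primitive discs, replace $U$ by $V_k^\circ$. Otherwise choose a rational $T$ between $k\sup u$ and $2k\sup u$, and replace $U$ by $U+t^TV_k^\circ$. This does not change $u$. There is a point with primitive coordinates at which every element of $U$ has valuation at least $T/3$. Move it to $(1,0,\ldots,0)$. In an element of $U^m$, a monomial of degree $i$ in $X_1,\ldots,X_N$ then has a coefficient of valuation at least $(m-i)T/3$. Hence $J\geq T/(6k(2k)^N)$.

The scheme $\mathrm{Proj}\bigoplus U^m$ is a flat degeneration of the $k$-th Veronese variety. By Gotzmann's regularity theorem \cite{Go}, for $m$ greater than a bound depending only on $N$ and $k$, its sheaf $\Ocal(m)$ has sections $U^m$ and no higher cohomology. By the Knudsen--Mumford expansion of the determinant of cohomology \cite{KM}, $\ell(U^m)$ is a polynomial of degree at most $n$ in this range. Since $0\leq c(U^m)\leq mT$, interpolation shows that its coefficients are $O_{N,k}(T)$. This proves (b).

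(c) Let $s=(s_i)$ be a basis of $V_e(\CC)$, and put $\varphi_s=\frac1e\log\|s(X)\|^2-\log\|X\|^2$. Let $\Ecal$ be the Monge--Amp\`ere energy on $\PP^N$, normalized by $\Ecal(\varphi+1)=\Ecal(\varphi)+1$. The number $\Ecal(\varphi_{s\circ g})$ is independent of $g\in\SL_n(\CC)$. Darvas and Rubinstein \cite[Theorem 7.1]{DR} prove that on a K\"ahler--Einstein Fano manifold the Ding functional is bounded below, up to a constant, by a positive multiple of the infimum of Aubin's $J$-functional over the orbit of the connected automorphism group. For $\PP^N$ this gives
\[
-n\Ecal(\varphi_s)-\log\mathrm{vol}\{X\in\CC^n\mid\|s(X)\|\leq1\}\geq\eta\Bigl(\inf_{g}\sup\varphi_{s\circ g}-\Ecal(\varphi_s)\Bigr)-C,
\]
with $\eta\in(0,1)$ independent of $e$. The Veronese embedding is balanced, so $\Ecal(\varphi_s)$ is bounded below on bases of determinant one \cite{Zh,Do}. Thus $\Ecal(\varphi_s)\geq\log|\det s|^2/(em_e)-O_{N,e}(1)$. Consequently
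\begin{equation}\label{Volume}
\mathrm{vol}\{\|s\|\leq1\}\ll|\det s|^{-2(n-\eta)/(em_e)}
\end{equation}
as long as some non-constant homogeneous $\SL_n$-invariant of the tuple $s$ stays away from zero.

Now let $s$ be an $\Ocal$-basis of $U^m$, so that $e=mk$. By (\ref{Semistable}) and (\ref{Below}), $v(s\circ g)\leq0$ for all $g\in\SL_n(\KK)$. By the Hilbert--Mumford criterion, some invariant of $s$ as above is a unit. Rescale $x$ so that $u(x)=0$; this does not change $A(x)-nu(x)$. The data $s$ and $x$ are defined over a finite extension of $\LL$. Restrict them to a general analytic arc transverse to the divisor, with parameter $y$ scaled so that an element $f$ among the finitely many involved has size comparable to $|y|^{v(f)}$. On the image of the unit polydisc under $x$ the function $\|s\|$ is bounded. This image has volume $\gg|y|^{2A(x)}$, since $x$ has bounded degree. Letting $y\to0$ in (\ref{Volume}) gives $A(x)\geq-(n-\eta)c(U^m)/(mk)$. Let $m\to\infty$.
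\end{proof}

The next lemma says that a deformation of $P$ gains vanishing from any structure which it preserves.

\begin{lem}\label{Flow}
Let $\partial\in\Dcal$. Let $\psi(x)$ be a function of finitely many numbers $v_x(\Lambda)$, where each $\Lambda$ is a finitely generated module of forms with $\partial\Lambda\subset\Lambda$. If $A\geq\psi$ on primitive discs, then $v_x(\partial P)\geq\chi(x)+\psi(x)$ on primitive discs.
\end{lem}

\begin{proof}
It is enough to treat $\partial\in t^\zeta\Dcal$ with $\zeta>0$, and then let $\zeta\to0$. For a new variable $z'$ and $G\in\Lambda$ we have
\[
G\circ(e^{z'\partial}x)=e^{z'\partial}\bigl((e^{-z'\partial}G)\circ x\bigr),
\]
which has valuation at least $v_x(\Lambda)$. The coefficients of $e^{z'\partial}x$ tend to zero. So a long enough truncation $y(z,z')$ of it satisfies $v(y)=0$ and $v(\Lambda\circ y)=v_x(\Lambda)$ for each $\Lambda$.

Let $x'(z)=y(z,a+\sum b_iz_i)$ with $a,b_i\in\CC$ general. Then $x'$ is a primitive disc with $\psi(x')=\psi(x)$, and $A(x')$ is the least valuation of a maximal minor of the Jacobian matrix of $y$. In particular $A(x')\leq A(x)$. Setting $z'=0$ and using Cramer's rule, we get $\partial x=\sum f_i\,\partial x/\partial z_i$ with $v(f_i)\geq A(x')-A(x)$. Hence
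\[
(\partial P)\circ x=\partial(P\circ x)-\sum f_i\frac{\partial(P\circ x)}{\partial z_i}
\]
has valuation at least $v_x(P)+A(x')-A(x)\geq\chi(x)+\psi(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Hypersurface}]
Fix $k\geq2\eps^{-3}$, take $U,u,J,T$ from Lemma \ref{Approx}, and let $j$ be a large multiple of $k$. Constants in $O(\cdot)$ may depend on $N,\eps,k,j$. Put
\[
h(e,\lambda)=c(L_e(\chi+\lambda u)),\qquad b=\max(0,c(\Hcal)-dJ),\qquad\xi=\eps J+\frac{b}{\eps d}.
\]
We estimate the two partial derivatives of $h$ with error $C\xi$, and then show that $\xi\leq C\eps\sigma$.

\emph{Step 1: comparison with $U$.} By Lemma \ref{Product}, $c(L_e(wu))$ is subadditive in $(e,w)$ for $w\geq0$. It is therefore at least $eg(w/e)$, where $g(w)=\lim_m c(L_m(mwu))/m$ is convex and $g(0)=0$. We have $U^m\subset L_{mk}(mku)\subset t^{-\tau}U^m$ with $\tau$ independent of $m$, because the residue norm and the supremum norm of a reduced affinoid algebra are equivalent \cite[6.2.4]{BGR}. So $g(1)=J$. Also $g(2)\leq2^nJ$, since $\ell(L_m(2mu))\leq\ell(L_{2m}(2mu))$. A supporting line of $g$ at $1$ now gives $\beta\in[0,2^nJ]$ with
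\begin{equation}\label{Support}
c(L_e(wu))\geq wJ+(w-e)\beta.
\end{equation}
In the other direction, Lemma \ref{Approx}(b) gives $c(L_e(wu))\leq eJ+O(J)$ when $w=e+O(1)$.

Let $x_0\in\Ocal^n$ have primitive coordinates. The disc of radius $t^T$ about $x_0$ has $A=nT$ and the same value of $u$ as $x_0$. On this disc $\chi\geq d\cdot u-nT$, by Lemma \ref{Approx}(a). The valuations of finitely many forms on any disc are attained at a general point of it. It follows that replacing $\chi$ by $\max(\chi,d\cdot u-nT)$ changes none of the lattices $L_e(\chi+\lambda u)$. Thus for $\lambda\geq-d$,
\begin{equation}\label{Lower}
h(e,\lambda)\geq(d+\lambda)J+(d+\lambda-e)\beta-O(J).
\end{equation}

From now on $e=d+O(1)$ and $\lambda=O(1)$, and $r$ is the multiple of $k$ nearest to $\eps d$. We claim that
\begin{equation}\label{Upper}
\begin{aligned}
h(e,\lambda)&\leq dJ+2b+O(J),\\
h(e-r,\lambda-r)&\leq(d-r)J+Cb+O(J).
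\end{aligned}
\end{equation}
The first bound follows from $h(d-n,0)\leq dJ+b$, Lemma \ref{Weights}(b), and $0\leq u\leq T$. The second follows from the first by Lemma \ref{Weights}(c), with $W=U^{r/k}$ and $\psi'=(d+\lambda)u-nT$, using (\ref{Support}) and the upper bound after it.

\emph{Step 2: the derivatives.} By Lemma \ref{Weights}(b), for a fixed weight and degrees $e'\leq e''$ within $3\eps d$ of $d$, we have $\Delta_{e''}\geq(1-C\eps)\Delta_{e'}$. By (\ref{Lower}) and (\ref{Upper}), $h(e,\lambda)-h(e+r,\lambda)\leq r\beta+2b+O(J)$. Hence
\begin{equation}\label{DegreeDerivative}
h(e-1,\lambda)-h(e,\lambda)\leq\beta+C\xi.
\end{equation}
In the same way,
\[
\begin{aligned}
h(e-r,\lambda-r)-h(e,\lambda-r)&\geq(1-C\eps)\bigl(h(e-2r,\lambda-r)-h(e-r,\lambda-r)\bigr)\\
&\geq r(\beta-C\xi).
\end{aligned}
\]
Together with (\ref{Lower}) and (\ref{Upper}) this gives $h(e,\lambda)-h(e,\lambda-r)\geq r(J+\beta-C\xi)$. By convexity in $\lambda$,
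\begin{equation}\label{WeightDerivative}
h(e,\lambda')-h(e,\lambda)\geq(\lambda'-\lambda)(J+\beta-C\xi)\qquad\text{for }\lambda'\geq\lambda.
\end{equation}

\emph{Step 3: a lower bound for $\sigma$.} Let $\Tcal'=\{\partial P\mid\partial\in\Dcal,\ \partial U\subset U\}$. Every $\partial\in\Dcal$ induces an $\Ocal$-linear map $U\rightarrow t^{-T}U/U$. Hence $c(\Tcal')\leq c(\Tcal_N)+m_k^2T/M$.

Put $m=\lfloor d/k\rfloor$ and $R=U^mV^\circ_{d-mk}$. Then $c(R)\leq dJ+O(J)$ and $v_x(R)\geq(d-k)u(x)$. Suppose that $\partial U\subset U$ and $\partial P\in t^\tau R$ with $\tau$ rational. Then $\Lambda=\Ocal P+t^\tau R$ is stable under $\partial$. By Lemma \ref{Approx}(a) and (c), $A$ is bounded below by
\[
\psi=(1-\eps)\bigl(nu-(n-\eta)J\bigr)+\eps\Bigl(\frac kdv_x(\Lambda)-ku-\varpi\Bigr).
\]
So $v_x(\partial P)\geq\chi+\psi$ by Lemma \ref{Flow}. This remains true when $v_x(\Lambda)$ is replaced by $v_x(t^\tau R)$ in $\psi$. Indeed, if the two differ, then $v_x(\Lambda)=v_x(P)\geq\chi+\psi$, and $v_x(\partial P)$ exceeds $v_x(P)$ by at least their difference. For $d\geq k^2$ we obtain
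\[
v_x(\partial P)\geq\chi+\lambda u+\delta\tau-(n-\eta)J-\varpi,\qquad\delta=\frac{\eps k}{d},\quad\lambda=(1-\eps)n-\eps.
\]
Choose a basis $G_i$ of $R$ with $\Tcal'=\bigoplus t^{\tau_i}G_i$. The last inequality says that $t^{(1-\delta)\tau_i+(n-\eta)J+\varpi}G_i\subset L_d(\chi+\lambda u)$. Therefore
\[
h(d,\lambda)\leq(1-\delta)c(\Tcal')+\delta c(R)+(n-\eta)J+\varpi.
\]
On the other hand, (\ref{DegreeDerivative}) and (\ref{WeightDerivative}) give $h(d,\lambda)\geq c(\Hcal)+nJ-C\xi$, and (\ref{Lower}) gives $c(\Hcal)-c(R)\geq b-O(J)$. Since $\delta\geq2/(\eps^2d)$, we find
\[
(1-\delta)\bigl(c(\Tcal')-c(\Hcal)\bigr)+\varpi\geq\eta J+\delta b-C\xi-O(J/d)\geq\frac{\eta\xi}{2\eps}
\]
for small $\eps$ and large $d$. It follows that $\sigma\geq\eta\xi/(3\eps)$. In particular $\sigma\geq0$, $J\leq C\sigma$ and $\xi\leq C\eps\sigma$.

Finally, take $\Hcal_1=L_{d-n-1}(\chi)$, $U_j=U^{j/k}$ and $\Hcal_j=L_{d-n-j}(\chi-ju)$. Part (a) follows from (\ref{DegreeDerivative}). For large $j$, Lemma \ref{Approx}(b) gives $c(U_j)\leq(1+\eps)jJ$. By (\ref{DegreeDerivative}) and (\ref{WeightDerivative}), $c(\Hcal_j)\leq c(\Hcal)-jJ+Cj\xi$. This proves (b).
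\end{proof}

\section{A result on residues}\label{ResSection}

The Grothendieck residue of $F$ is the linear form on $V_{n(d-1)}$ given by
\[
\Phi(G)=\sum_{F(x)=y}\frac{G(x)}{\det F'(x)},
\]
where $y$ is any regular value of $F$ in affine $n$-space. It vanishes on the ideal $(F_0,\ldots,F_N)$. As a function of $F$ it is $H$-equivariant, regular where $\Res\neq0$, and of degree $-1$ in each $F_i$. It is the associated form of Alper--Isaev \cite{AI}. The next lemma is modeled on the Atiyah--Hitchin symplectic form on spaces of rational maps \cite{AH}.

\begin{lem}\label{Integral}
We have $\Phi(\Tcal_0\cdots\Tcal_{N-1}\Hcal)\subset\Ocal$.
\end{lem}

\begin{proof}
By Lemma \ref{Model}(a) we may take $y=(1,0,\ldots,0)$. We show that each term of the sum is integral. Let $F(x)=y$ and $Q\in\Hcal$. For $i<N$ let $G_i=\partial_iF_i$, where $\partial_i$ kills $F_{i+1},\ldots,F_N$. As before we may assume $\partial_i\in t^\zeta\Dcal$ with $\zeta>0$.

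Choose a coordinate vector $\mathbf e$ such that the derivative $P_{\mathbf e}(x)$ is nonzero, and put $\Delta=\det(\partial_0x,\ldots,\partial_{N-1}x,\mathbf e)$. Differentiating $F(x)=y$ gives $F'(x)\partial_ix=-(\partial_iF)(x)$. The resulting matrix is triangular, so
\[
\Delta\det F'(x)=\pm P_{\mathbf e}(x)\prod_{i<N}G_i(x).
\]
We may therefore assume $\Delta\neq0$, and must prove $v(Q(x))\geq v(P_{\mathbf e}(x))-v(\Delta)$.

Put $\tilde x=e^{z_0\partial_0}\cdots e^{z_{N-1}\partial_{N-1}}x$. Since all the $\partial_i$ kill $P$, we have $P(\tilde x)=0$ and $v(P_{\mathbf e}(\tilde x))=v(P_{\mathbf e}(x))$. Choose $a\in\KK$ of large valuation, and let $x'$ be the disc obtained by adding $az_N\mathbf e$ to a long enough truncation of $\tilde x$. Then $v_{x'}(P)=v(a)+v(P_{\mathbf e}(x))$. Evaluating at $z=0$ shows that $A(x')\leq v(a)+v(\Delta)$ and $v_{x'}(Q)\leq v(Q(x))$. The required inequality follows from $v_{x'}(Q)\geq\chi(x')$.
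\end{proof}

To use this lemma we need $\Phi$ to be semistable as a multilinear form, under the full special linear groups of its arguments. This differs from the $\SL_n$-semistability proved by Fedorchuk \cite{Fe}. We deduce it from a combinatorial statement.

\begin{lem}\label{Coupling}
Fix integers $j_0,\ldots,j_N$ with sum zero. For an integer $p$ let
\[
\begin{aligned}
\Pi_i&=\{\alpha\in\{0,\ldots,p\}^n\mid \alpha_0+\cdots+\alpha_N=p+j_i\},\\
\Omega&=\{(\alpha^0,\ldots,\alpha^N)\in\textstyle\prod\Pi_i\mid\sum\alpha^i=(p,\ldots,p)\}.
\end{aligned}
\]
If $p$ is large, there is a probability measure on $\Omega$ whose marginal on each $\Pi_i$ is uniform.
\end{lem}

\begin{proof}
We regard the elements of $\Omega$ as matrices with rows $\alpha^i$. After division by $p$, the sets $\Pi_i$ approximate the standard simplex, and $\Omega$ approximates the polytope of doubly stochastic matrices. Implied constants may depend on the $j_i$.

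Suppose the lemma fails along a sequence $p\to\infty$. By Farkas' lemma there are functions $f_i$ on $\Pi_i$ such that $\sum f_i(\alpha^i)\geq0$ on $\Omega$, while the sum of the averages of the $f_i$ is negative. Call a tuple \emph{trivial} if it has the form $a_i+\langle b,\alpha\rangle/p$ with $\sum a_i+\sum b_l=0$. Adding a trivial tuple affects neither property. Write $\|f_i\|$ for the average of $|f_i|$. We may assume that $\sum\|f_i\|=1$ and that adding a trivial tuple cannot decrease this sum.

We first show that the negative parts of the $f_i$ are uniformly integrable. Let $\alpha\in\Pi_i$ have largest coordinate $\alpha_0=p-s$, say. Then $p-\alpha_l\geq p/2-O(1)$ for $l\geq1$. Complete $\alpha$ to a matrix in $\Omega$ by splitting each $p-\alpha_l$ as evenly as possible among the other $N$ rows and correcting the row sums in column $1$. For each of these rows choose, independently and uniformly, an integer vector $z$ with sum zero, $|z_0|\leq\gamma s$ and $|z_l|\leq\gamma p$ for $1\leq l<N$, where $\gamma$ is a small constant. Add it to that row and subtract it from the next one in a cyclic order on the $N$ rows. The result lies in $\Omega$, and each of these rows takes any given value with probability $O(p^{1-N}/(s+1))$. Taking expectations gives $f_i(\alpha)\geq-O(p/(s+1))$. There are $O((s+1)^{N-1})$ points with a given $s$, and $N\geq2$, so this bound is uniformly integrable.

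Next we show that $\sum f_i(\alpha^i)$ has average $o(1)$ on $\Omega$. Let $\nu$ be a small fixed multiple of the uniform measure on $\Omega$. Its marginals have densities at most $1/2$. In the interior of the simplex these densities converge locally uniformly to one continuous function $g(\alpha/p)$, which is symmetric in the coordinates. For each integer vector $\alpha$ with sum $p$ and $\alpha/p$ in a large compact subset of the interior, take the matrix whose $i$-th row is the $i$-th cyclic shift of $\alpha$ plus $(j_i,0,\ldots,0)$. Add it to $\nu$ with mass $(1-\zeta-g(\alpha/p))/m_p$, where $\zeta>0$ is small. For large $p$ the marginals of the new measure are at most uniform, and the missing mass is as small as we please. By uniform integrability, the sum of the averages of the $f_i$ is at least $\int\sum f_i(\alpha^i)\,d\nu-o(1)$. This proves the claim.

Pass to weak limits $\mu_i$ of the $f_i$ on the open simplex. Then $\sum\mu_i(\alpha^i)=0$ as distributions on the interior of the polytope. Differentiate along a transfer from row $i$ to a second row, and then along a transfer from row $i$ to a third row. This shows that each $\mu_i$ is affine, so the tuple $(\mu_i)$ is trivial. Subtracting it gives functions $f_i'$ which tend weakly to zero in the interior.

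Now average the inequality $\sum f_l'(\alpha^l)\geq0$ over the matrices with a given $i$-th row $\alpha$, against a smooth weight supported in the interior of the polytope. Since $n\geq3$, the other rows acquire continuous densities, up to a uniform error $o(1)$. Hence $f_i'(\alpha)\geq-o(1)$, locally uniformly in the interior. By uniform integrability the negative parts of the $f_i'$ tend to zero in norm. As the sum of the averages is negative, $\sum\|f_i'\|\to0$. This contradicts the normalization.
\end{proof}

For $e<2d$ the products $X^\alpha F_i$ of degree $e$ are linearly independent. So the quotient of $V_e$ by the ideal of $F$ has dimension $a_e=m_e-nm_{e-d}$. For an $a_e$-tuple $\mathbf G$ in $V_e$, let $[\mathbf G]$ be the determinant of $\mathbf G$ together with these products. For a lattice $L\subset V_e$ put
\[
\bar c(L)=\inf\{v([\mathbf G])/a_e\mid\mathbf G\subset L\}.
\]

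\begin{prop}\label{Residue}
Fix $j\geq0$, let $d$ be large, and let $(e_0,\ldots,e_N)=(d+j,d,\ldots,d,d-n-j)$. There are a nonzero $f\in\CC[\Ycal]$ and an integer $\nu>0$, independent of $E$, such that any lattices $L_i\subset V_{e_i}$ with $\Phi(L_0\cdots L_N)\subset\Ocal$ satisfy
\[
\sum_i\bar c(L_i)\geq\Bigl(1+\sum_i\frac{m_{e_i-d}}{a_{e_i}}\Bigr)\rho-\frac{\ord_E(f)}{\nu}.
\]
\end{prop}

\begin{proof}
Multiplication followed by $\Phi$ is a multilinear form on the quotients of the $V_{e_i}$ by the ideal. For $F=(X_0^d,\ldots,X_N^d)$, in the monomial bases, it is the characteristic function of the set $\Omega$ of Lemma \ref{Coupling} with $p=d-1$. By that lemma, the closure of its orbit under the diagonal torus of $\prod\SL_{a_{e_i}}$ does not contain zero. At a tensor of least norm in this closure the diagonal part of the moment map vanishes. The off-diagonal part vanishes too, because no two elements of $\Omega$ differ in exactly one row. By the Kempf--Ness theorem \cite{KN}, some polynomial $\Theta$ of degree $\nu>0$, invariant under $\prod\SL_{a_{e_i}}$, is nonzero on our form.

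For arbitrary $F$, evaluate $\Theta$ on the form written in bases $\mathbf G_i$ of the quotients, and divide by $\prod[\mathbf G_i]^{\nu/a_{e_i}}$. The result $f$ does not depend on the bases. It is a nonzero invariant of degree $-n\nu(1+\sum m_{e_i-d}/a_{e_i})$. Taking $\mathbf G_i\subset L_i$ gives $v(f(F))\geq-\nu\sum\bar c(L_i)$. Now apply Lemma \ref{Model}(d).
\end{proof}

To compare $\bar c$ with $c$ we must control the degeneration of the ideal. For $j<d$, let $\theta_j$ be the least valuation of a maximal minor of the map $(V_j^\circ)^n\rightarrow V_{d+j}^\circ$ given by $(G_i)\mapsto\sum G_iF_i$. Note that $\theta_0=0$.

\begin{lem}\label{Syzygy}
Fix $j\geq0$ and let $d$ be large. There are a nonzero $f\in\CC[\Ycal]$ and a rational $\kappa>0$, independent of $E$, such that
\[
\theta_j\leq(m_j-\mbar_j/N+1)\rho+\kappa\,\ord_E(f).
\]
\end{lem}

\begin{proof}
For $\tau>0$, let $Z_{\tau,i}$ be the space of reductions of the tuples $(G_l)\in(V_i^\circ)^n$ with $v(\sum G_lF_l)\geq\tau$. These spaces form a graded module, and $\theta_i=\int_0^\infty\dim Z_{\tau,i}\,d\tau$. Let $r\leq N$ be the rank of $Z_{\tau,j}$ over the field of rational functions. Then $\dim Z_{\tau,d-1}\geq rm_{d-1-j}$.

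Suppose $r>0$. The span of $Z_{\tau,j}$ defines a rational map from $\PP^N$ to the Grassmannian of $r$-planes in $n$-space. This map is non-constant, because the reductions of the $F_i$ are linearly independent. On a general line it defines a subbundle of negative degree of the trivial bundle, whose twist by $i\geq0$ has at most $r(i+1)-1$ independent sections. Summing over a general flag of linear subspaces gives
\[
\dim Z_{\tau,j}\leq rm_j-\mbar_j\leq r(m_j-\mbar_j/N).
\]
Integrating over $\tau$, we get $\theta_j\leq(m_j-\mbar_j/N)\,\theta_{d-1}/m_{d-1-j}$.

For $F=(X_0^d,\ldots,X_N^d)$, the wedge product of the $X^\alpha F_i$ of degree $2d-1$ has weight zero for the diagonal torus of $\SL_n$. So its orbit is closed, and some $\SL_n$-invariant polynomial of degree $\nu>0$ is nonzero on it. Applying this polynomial to the wedge product for arbitrary $F$ gives a nonzero invariant $f$ of degree $n\nu m_{d-1}$ with $v(f(F))\geq\nu\theta_{d-1}$. Thus $\theta_{d-1}\leq m_{d-1}\rho+\ord_E(f)/\nu$. The lemma follows, since $m_{d-1}/m_{d-1-j}\to1$.
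\end{proof}

\section{Main Theorem}\label{MainSection}

For quantities $\alpha$ and $\beta$ depending on $E$ and $\varpi$, we write $\alpha\prec\beta$ if there are rational numbers $\kappa_1>0$ and $\kappa_2\geq0$ and a nonzero $f\in\CC[\Ycal]$, all independent of $E$ and $\varpi$, such that
\[
\alpha\leq\beta+\kappa_1\bigl(\ord_E(\omega)+1+2M\varpi\bigr)+\kappa_2\,\ord_E(f).
\]
Such relations can be added, and multiplied by positive rational numbers. We take $\eps$ and the constants $C$ to be rational. By (\ref{Order}) we have $c(\Tcal_0)\prec\rho$. Our goal is to prove $\rho\prec0$.

\begin{lem}\label{Master}
Fix $j\geq0$ and let $d$ be large. Let $L\subset t^\tau V_{d+j}^\circ$ and $\Hcal'\subset V_{d-n-j}$ be lattices with $L\Hcal'\subset\Tcal_0\Hcal$. Then
\[
\begin{aligned}
M\sigma+\Bigl(\frac{\mbar_j}{N}-4\Bigr)\rho\ \prec\ &(M-n)\bigl(c(L)+c(\Hcal')-c(\Tcal_0)-c(\Hcal)\bigr)\\
&+nm_j\bigl(c(L)-\tau\bigr).
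\end{aligned}
\]
\end{lem}

\begin{proof}
In the basis $X^\alpha F_i$, the intersection of $L$ with the ideal has $\ell\geq nm_j\tau-\theta_j$. Hence
\[
\bar c(L)\leq c(L)+\frac{nm_j(c(L)-\tau)+\theta_j}{a_{d+j}}.
\]
Likewise $\bar c(\Tcal_i)\leq\ell(\Tcal_i)/(M-n)$, and $\bar c(\Hcal')=c(\Hcal')$. By Lemma \ref{Integral}, Proposition \ref{Residue} applies to $L,\Tcal_1,\ldots,\Tcal_{N-1},\Hcal'$. Multiply its conclusion by $M-n$. For large $d$ the ratio $(M-n)/a_{d+j}$ is at most $1$, and it tends to $1$. So up to a multiple of $\ord_E(f)$, the number $(M+m_j-3)\rho$ is at most
\[
(M-n)\bigl(c(L)+c(\Hcal')\bigr)+\sum_{i=1}^{N-1}\ell(\Tcal_i)+nm_j(c(L)-\tau)+\theta_j.
\]
Since $c(\Tcal_0)$ and $c(\Hcal)$ are non-negative, (\ref{Order}) gives
\[
\ord_E(\omega)+1+2M\varpi\geq(M-n)\bigl(c(\Tcal_0)+c(\Hcal)\bigr)+\sum_{i=1}^{N-1}\ell(\Tcal_i)+M\sigma-M\rho.
\]
Combine these two bounds with Lemma \ref{Syzygy}.
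\end{proof}

\begin{prop}\label{Margin}
If $d$ is large in terms of $N$, then $\rho\prec0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{Master} three times. First take $j=\tau=0$, $L=\Tcal_0$ and $\Hcal'=\Hcal$. Since $c(\Tcal_0)\prec\rho$, this gives
\begin{equation}\label{First}
M\sigma\prec C\rho.
\end{equation}

Write $\Tcal_0=\bigoplus t^{\tau_i}G_i$ for a basis $G_i$ of $V_d^\circ$. Let $W_\tau$ be the span of the reductions of the $G_i$ with $\tau_i\leq\tau$. Put $w(\tau)=\dim W_\tau$ and
\[
\Gamma=\int_0^\infty\sqrt w\,(1-w/M)\,d\tau.
\]
If $w=\binom{y+N}{N}$ with $y\geq0$ real, then $\dim W_\tau V_1\geq\binom{y+n}{N}$. Indeed, by Macaulay's theorem \cite{Ma} the minimum is attained by a lexicographic segment. If $w=\sum_{i\leq N}\binom{b_i}{i}$ is the binomial representation of $w$, this minimum is $w+\sum\binom{b_i}{i-1}$, and the sum is at least $\binom{y+N}{N-1}$ by Lov\'asz's inequality \cite[Problem 13.31]{Lo}. Now $w\geq(y+1)^2/2$ and $1-w/M\leq N(d-y)/(d+1)$. Therefore
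\[
\frac{M}{m_{d+1}}\dim W_\tau V_1-w\geq\frac{wN(d-y)}{(y+1)(d+n)}\geq\frac12\sqrt w\,(1-w/M).
\]
Integrating gives $c(\Tcal_0V_1^\circ)\leq c(\Tcal_0)-\Gamma/(2M)$. Apply Lemma \ref{Master} with $j=1$, $\tau=0$, $L=\Tcal_0V_1^\circ$ and the lattice $\Hcal_1$ of Proposition \ref{Hypersurface}. Using (\ref{First}) we obtain
\begin{equation}\label{Second}
\Gamma\prec C\rho.
\end{equation}

Finally, fix a small $\eps$ and let $j\geq8N$ be as in Proposition \ref{Hypersurface}. For $\tau\geq0$ take $L=(\Tcal_0\cap t^\tau V_d^\circ)U_j$ and $\Hcal'=\Hcal_j$. We have
\[
c(\Tcal_0\cap t^\tau V_d^\circ)=c(\Tcal_0)+\frac1M\int_0^\tau w=\tau+\int_\tau^\infty(1-w/M).
\]
By Lemma \ref{Product} and Proposition \ref{Hypersurface}(b), Lemma \ref{Master} gives, for large $d$,
\[
\frac{\mbar_j}{2N}\,\rho\ \prec\ \int_0^\tau w+nm_j\int_\tau^\infty(1-w/M)+C\eps jM\sigma.
\]
Choose $\tau$ where the two integrands cross. When $M\geq2nm_j$, the integrals then add up to at most $2\int_0^\infty\min(w,nm_j)(1-w/M)$. Since $N\geq2$, we have $\mbar_j>j$ and $m_j\leq\mbar_j^{\,2}$. Dividing by $\mbar_j$ yields
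\[
\rho\ \prec\ C\int_0^\infty\min(w/\mbar_j,\,\mbar_j)\,(1-w/M)\,d\tau+C\eps M\sigma.
\]
Average this over $\lceil1/\eps\rceil$ admissible values of $j$, chosen so that each $\mbar_j$ is at least twice the previous one. For such values $\sum_j\min(w/\mbar_j,\mbar_j)\leq4\sqrt w$. Hence $\rho\prec C\eps(\Gamma+M\sigma)$, and so $\rho\prec C\eps\rho$ by (\ref{First}) and (\ref{Second}). As $C$ depends only on $N$, we may choose $\eps$ with $C\eps<1$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $\varpi\to0$ in Proposition \ref{Margin}. This gives $\kappa_1>0$, $\kappa_2\geq0$ and a nonzero $f\in\CC[\Ycal]$ such that every component $E$ of $D$ satisfies
\[
\rho\leq\kappa_1(\ord_E(\omega)+1)+\kappa_2\,\ord_E(f).
\]
Let $m$ be a large and divisible integer, and let $I$ be a polynomial invariant of degree at most $mn$. By Lemma \ref{Model}(d), $\ord_E(I)\geq-m\rho$. So the form $If^{m\kappa_2}\omega^{\otimes m\kappa_1}$ has a pole of order at most $m\kappa_1$ along each component of $D$. By Lemma \ref{Model} it has no other poles. It is therefore a section of $m\kappa_1(K_{\Ybar}+D)$. For large $m$ the ratios of these sections generate $\CC[\Ycal]$, so they define a birational map. Hence $K_{\Ybar}+D$ is big.
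\end{proof}

\begin{proof}[Proof of Corollaries \ref{FunctionField} and \ref{NumberField}]
Let $\phi$ have good reduction outside $S$, and let $F$ be a lift of $\phi$. At a place outside $S$, some scalar multiple of a conjugate of $F$ is integral with unit resultant. By (\ref{ResRule}), the order of $\Res(F)$ at this place is divisible by $q$. Adjoin $\Res(F)^{1/q}$ and divide $F_0$ by it. This gives a point of $\Xcal$ whose polynomial invariants are integral outside $S$, that is, an $S$-integral point of $\Ycal$. The extension has degree at most $q$ and is unramified outside $S$ and the places dividing $q$. Also, $\Xcal\rightarrow\Hom$ is finite. So each proper closed subset of $\Ycal$ determines a proper closed subset of $\Hom$ stable under $\PGL_n\times\PGL_n$.

Over a number field, Hermite's theorem places all these extensions in a single number field. The Lang--Vojta conjecture then gives Corollary \ref{NumberField}.

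Over $\CC(B)$, both sides of the desired inequality are multiplied by the degree of the extension. So we may assume that $\phi$ defines a map $B\rightarrow\Ybar$ under which the preimage of $D$ lies in $S$. The non-constant maps of this kind, with $(B,S)$ varying, fall into countably many irreducible families. We put into $Z$ the closure of the locus swept out by each non-dominant family. For a dominant family, cut the parameter space down to dimension $\dim\Ycal-1$ while keeping it dominant. The logarithmic Jacobian of the evaluation map is then nonzero, which gives $(K_{\Ybar}+D)\cdot B\leq2g-2+|S|$. By Theorem \ref{MainThm}, $K_{\Ybar}+D$ is $\mathbb Q$-linearly equivalent to the sum of an ample divisor and an effective one. Adding to $Z$ the support of the effective divisor, and the locus over which the resolution is not an isomorphism, proves Corollary \ref{FunctionField}.
\end{proof}

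\begin{rem}\label{Conics}
The conclusion of Corollary \ref{NumberField} fails for $N=d=2$. The map
\[
(X_0^2+aX_1X_2,\ X_1^2+X_0X_2,\ X_2^2+X_0X_1)
\]
has resultant $(1+a)^3$. This family meets the general two-sided orbit, since a general net of conics consists of the polars of a cubic in Hesse form. Letting $1+a$ run through the powers of $2$ and translating by $\SL_3(\ZZ)\times\SL_3(\ZZ)$ gives a Zariski dense set of morphisms with good reduction outside $2$. The degree count in the introduction suggests that Theorem \ref{MainThm} holds exactly when $d^N>\binom{N+d}{N}$, but we have not proved this.
\end{rem}

\end{document}
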